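\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\J}{\mathcal J}
\newcommand{\Sp}{\mathcal S}
\newcommand{\W}{\mathcal W}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\bX}{\overline X}
\newcommand{\p}{\mathbf p}

\begin{document}
\title[Sharp Front Location for Nonlocal Diffusion Equations]{Sharp Front Location for Multidimensional Nonlocal Diffusion Equations with Arbitrary Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
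We study nonlocal Fisher--KPP equations in $\R^N$ with possibly asymmetric kernels and arbitrary measurable initial data. Under nondegeneracy conditions on the kernel and the reaction, we estimate the solution from above and below by one explicit function, with constants independent of the datum. This locates the level sets up to a bounded error. For thick initial supports $U$, the known $o(t)$ approximation of the level sets by $U+t\Sp$ improves to $O(\log t)$, with optimal coefficients on both sides. These results also hold for the Laplacian. Without the nondegeneracy conditions, we give a necessary and sufficient condition for the existence of a spreading set in the mean, and we remove the regularity hypothesis from the Freidlin--G\"artner formula of Guo, Li and Liu.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the position, for large times, of the level sets of the solution to
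\begin{equation}\label{eq}
u_t=\J\star u-u+f(u),\quad t>0,\ x\in\R^N,\qquad u(0,\cdot)=u_0 .
\end{equation}
Here $u_0:\R^N\to[0,1]$ is any Borel function that does not vanish almost everywhere, and the equation is solved pointwise among bounded Borel functions. The main example is $u_0=\one_U$ with $U$ possibly unbounded. No symmetry is required of $\J$. The standing assumptions are:
\begin{itemize}
\item[(J)] $\J$ is a bounded probability density, and for some $\rho_0,\mu>0$ one has $\J\geqslant\rho_0$ a.e.\ in $B_{\rho_0}$ and $\int\J(z)e^{\mu|z|}dz<+\infty$;
\item[(F)] $f$ is concave and Lipschitz on $[0,1]$, $f(0)=f(1)=0$ and $r:=f'(0)>0$.
\end{itemize}

Consider first the local equation
\begin{equation}\label{local}
u_t=\Delta u+f(u).
\end{equation}
Compactly supported data spread at speed $c^*=2\sqrt r$ \cite{AW}, and their front lags behind $c^*t$ by $\frac{N+2}{c^*}\log t+O(1)$ \cite{Br,Ga,RRR}. In dimension one, Bramson \cite{Br} also treated general data; see \cite{AGX} for tails close to the critical one. In higher dimensions, unbounded supports were studied by Hamel and Rossi \cite{HR1,HR2}, and in periodic media by Guo, Hamel and Rossi \cite{GHR}. The general logarithmic bounds in \cite[Section 4]{HR2} rely on the linearized equation, and the authors ask whether a nonlinear analysis would sharpen them. On the linear scale, propagation is described by the following notion.

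\begin{definition}\label{def}
A set $\W=\operatorname{int}\overline\W$ is the \emph{spreading set} of $u$ if, as $t\to+\infty$, $u(t,tx)\to1$ locally uniformly in $\W$ and $u(t,tx)\to0$ locally uniformly in $\R^N\setminus\overline\W$. It is the spreading set \emph{in the mean} if this holds with $\int_{B_1(tx)}u(t,y)dy$ in place of $u(t,tx)$ in the second limit.
\end{definition}

For \eqref{eq}, the minimal wave speeds $c_e^*$ define a bounded open convex set
\[
\Sp=\{x:\ x\cdot e<c_e^*\text{ for all }e\in\mathbb S^{N-1}\},
\]
which contains the drift $\p=\int z\J(z)dz$ \cite{GLL}; its geometry is analyzed in \cite{ADR}. Guo, Li and Liu \cite{GLL} proved two results for $u_0=\one_U$ with $U_\delta\neq\varnothing$ (the notation is recalled below). First, if $\partial\Sp$ is $C^1$ and
\begin{equation}\label{dir}
\mathcal B(U)\cup\mathcal U(U_\delta)=\mathbb S^{N-1},
\end{equation}
then the spreading set is $\R^+\mathcal U(U)+\Sp$. Second, if $d_{\mathcal H}(U,U_\delta)<+\infty$, then
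\begin{equation}\label{ot}
d_{\mathcal H}(F_\theta(t),U+t\Sp)=o(t).
\end{equation}
The finer results that we know of concern special data. Graham \cite{Gr} obtained the logarithmic delay for step-like data on the line. Roquejoffre and Zhang \cite{RZ} obtained a multidimensional expansion of the front for smooth compactly supported kernels (we rely on the account in \cite{Hu2}). Localized data are also treated in \cite{BZ} for branching random walks and in \cite{Hu1} on $\mathbb Z^d$.

We determine the size of $u(t,x)$ up to constant factors, and hence the front up to $O(1)$, \emph{with no assumption on the initial datum}. The use of the Feynman--Kac formula with barriers goes back to \cite{Br,Ga}. The new difficulty is that many distant parts of $u_0$, of different masses and lying in different directions, contribute to the same value $u(t,x)$ and compete with one another. For the upper bound we use one barrier near $x$ for all directions, together with a separate barrier near each unit cell of the datum. For the lower bound we select cells that are not screened by heavier neighbors, and we use the upper bound to control the absorption.

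\subsection*{Notations}
$B_R(x)$ is the open ball, $B_R=B_R(0)$, $d_{\mathcal H}$ is the Hausdorff distance, and $F_\theta(t)=\{x:u(t,x)>\theta\}$ for $\theta\in(0,1)$. As in \cite{HR1,GLL}, $U_\delta=\{x\in U:\operatorname{dist}(x,\R^N\setminus U)\geqslant\delta\}$. The sets $\mathcal U(U)$ and $\mathcal B(U)$ consist of the unit vectors $e$ for which $\operatorname{dist}(\tau e,U)/\tau$ tends to $0$, respectively has a positive lower limit, as $\tau\to+\infty$. We set $\R^+\varnothing=\{0\}$. Unless otherwise stated, $c,C>0$ depend only on $\J$ and $f$, and $a\asymp b$ means $ca\leqslant b\leqslant Ca$.

\subsection*{Outline of the paper}
Section~\ref{main} contains the statements and some examples. Section~\ref{prelim} gathers the convexity facts and random walk estimates that we need. The theorems are proved in Section~\ref{proofs}.

\section{Main Results}\label{main}
Set $\Lambda(\xi)=\int\J(z)e^{\xi\cdot z}dz$ and $H=\Lambda-1+r$, so that $c_e^*=\inf_{\lambda>0}H(\lambda e)/\lambda$. Define
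\[
L(\zeta)=\inf_{\xi\in\R^N}\big(H(\xi)-\xi\cdot\zeta\big),\qquad
\ell(t,z)=tL(z/t)=\inf_{\xi\in\R^N}\big(tH(\xi)-\xi\cdot z\big).
\]
Then $\Sp=\{L>0\}$. Let $\mathcal D$ be the interior of the convex set $\{\xi:\J(z)e^{\xi\cdot z}\in L^\infty\}$. The sharp results use the following hypothesis.

\begin{hypothesis}\label{hyp}
\textup{(a)} $0\in\mathcal D$, and for each $e\in\mathbb S^{N-1}$ the infimum defining $c_e^*$ is attained at some $\lambda_e$ with $\lambda_ee\in\mathcal D$.
\textup{(b)} $f(s)\geqslant rs-Cs^{1+\alpha}$ on $[0,1]$ for some $\alpha>0$.
\end{hypothesis}

Part (a) holds for the Laplace kernel and for all kernels decaying faster than every exponential, in particular for Gaussian and compactly supported ones. It cannot simply be dropped, see Subsection~\ref{ex}. A condition like (b) is already needed for \eqref{local} on the line \cite{BH}.

\subsection{Arbitrary Initial Data}
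For $j\in\mathbb Z^N$, let $Q=[0,1)^N$, $Q_j=j+Q$ and
\[
m_j=\int_{Q_j}u_0,\qquad D_j=1+\log\frac1{m_j}.
\]
Cells with $m_j=0$ are omitted from all sums. Define
\begin{align}
\Phi(t,x)&=t^{-N/2}\sum_j m_je^{\ell(t,x-j)}\min\Big\{1,\frac{D_j}t\Big\},\qquad A(t,x)=1+\log^+\frac1{\Phi(t,x)},\label{Phi}\\
\Psi(t,x)&=t^{-N/2}\sum_j m_je^{\ell(t,x-j)}\min\Big\{1,\frac{A(t,x)D_j}t\Big\}.\label{Psi}
\end{align}
For $t\geqslant1$ we have $\Phi\leqslant\Psi\leqslant\min\{A,t\}\Phi$. Finally, let $\omega(t,x)$ solve the ODE $\omega_t=f(\omega)-\omega$ with $\omega(0,x)=u_0(x)$. It represents the individuals that have never jumped, and $\omega\leqslant\min\{u,e^{(r-1)t}u_0\}$.

\begin{theorem}[\textbf{Two-sided estimate}]\label{th1}
Assume \textup{(J)}, \textup{(F)} and Hypothesis~\ref{hyp}. There are $c,C>0$, independent of $u_0$, such that for all $t\geqslant1$ and $x\in\R^N$,
\[
c\min\{1,\Psi(t,x)\}-Ce^{-ct}\leqslant u(t,x)\leqslant\omega(t,x)+C\Psi(t,x)+Ce^{-ct}.
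\]
\end{theorem}

Without the minimum, the sum \eqref{Psi} would describe the linearized equation. The whole effect of the nonlinearity is therefore the factor $\min\{1,AD_j/t\}$. The term $\omega$ is necessary: when $r>1$, it has a positive limit at every point where $u_0>0$, however thin the set $\{u_0>0\}$ is.

\begin{corollary}\label{cor}
Under the same assumptions, for each $\theta\in(0,1)$ there is $C_\theta>1$, independent of $u_0$, such that for $t\geqslant C_\theta$,
\begin{equation}\label{thr}
\Phi(t,x)\geqslant C_\theta\ \Rightarrow\ u(t,x)>\theta,\qquad
\Phi(t,x)\leqslant C_\theta^{-1}\ \Rightarrow\ u(t,x)\leqslant\omega(t,x)+\theta/2 .
\end{equation}
Moreover, with $E(t)=\{\Phi(t,\cdot)>1\}$, there is $T>0$, independent of $u_0$, such that for $t\geqslant2T$,
\[
E(t-T)+T\p\ \subset\ F_\theta(t)\ \subset\ \big(E(t+T)-T\p\big)\cup\{\omega(t,\cdot)>\theta/2\}.
\]
\end{corollary}

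\subsection{Unbounded Initial Support}
We call a nonempty Borel set $U$ \emph{thick} if there are $R,\delta>0$ such that $|U\cap B_R(y)|\geqslant\delta$ for all $y\in U$. This is weaker than $d_{\mathcal H}(U,U_\delta)<+\infty$. Put
\[
\Phi_U(t,x)=t^{-\frac{N+2}2}\int_Ue^{\ell(t,x-y)}dy,\qquad \Sp_t(h)=\{z:\ell(t,z)>h\},
\]
so that $\Sp_t(0)=t\Sp$.

\begin{theorem}[\textbf{Location of the level sets}]\label{th2}
Assume \textup{(J)}, \textup{(F)} and Hypothesis~\ref{hyp}. Let $u_0=\one_U$ with $U$ thick, and let $\theta\in(0,1)$. There is $C=C(\J,f,\theta,R,\delta)$ such that for $t\geqslant C$,
\begin{equation}\label{O1}
d_{\mathcal H}\big(F_\theta(t),\{\Phi_U(t,\cdot)>1\}\big)\leqslant C
\end{equation}
and
\begin{equation}\label{logs}
U+\Sp_t\Big(\frac{N+2}2\log t+C\Big)\subset F_\theta(t)\subset U+\Sp_t\Big(\frac{4-N}2\log t-C\Big).
\end{equation}
In particular, $d_{\mathcal H}(F_\theta(t),U+t\Sp)=O(\log t)$. Neither coefficient of $\log t$ in \eqref{logs} can be improved.
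\end{theorem}

For bounded $U$, \eqref{O1} gives the delay $\frac{N+2}{2\lambda_e}\log t$ in the normal direction $e$, in agreement with the works quoted above. The second coefficient in \eqref{logs} is the one found by Mallein \cite{Ma} for the maximal norm of branching Brownian motion.

The next theorem does not use Hypothesis~\ref{hyp}. It involves the function
\[
\varphi_t(x)=\sup_j\Big\{\frac1t\log m_j+L\Big(x-\frac jt\Big)\Big\},
\]
of the Hopf--Lax type familiar from the Hamilton--Jacobi approach to KPP fronts \cite{ES}.

\begin{theorem}[\textbf{Existence of the spreading set}]\label{th3}
Assume only \textup{(J)} and \textup{(F)}.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$, as $t\to+\infty$, $u(t,tx)\to1$ uniformly on $\{\varphi_t\geqslant\varepsilon\}$ and $\int_{B_1(tx)}u(t,\cdot)\to0$ uniformly on $\{\varphi_t\leqslant-\varepsilon\}$.
\item[(ii)] A set $\W=\operatorname{int}\overline\W$ is the spreading set in the mean if and only if $\liminf_{t\to+\infty}\varphi_t>0$ in $\W$ and $\limsup_{t\to+\infty}\varphi_t<0$ outside $\overline\W$. If $r<1$, the words ``in the mean'' can be omitted.
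\item[(iii)] If $u_0=\one_U$, $U_\delta\neq\varnothing$ and \eqref{dir} holds, then $\R^+\mathcal U(U)+\Sp$ is the spreading set, with no regularity assumption on $\partial\Sp$.
\end{itemize}
\end{theorem}

In \cite{GLL}, the variational formula for the directional speeds is derived from (iii) and the identity $\sup_{x\in\Sp}x\cdot e=c_e^*$. This identity always holds (Lemma~\ref{convex}), so that formula needs no regularity of $\partial\Sp$ either.

\begin{theorem}[\textbf{The local equation}]\label{th4}
Assume \textup{(F)} and Hypothesis~\ref{hyp}\textup{(b)}. Then Theorem~\ref{th1}, Corollary~\ref{cor} and Theorem~\ref{th2} hold for \eqref{local}, with $\ell(t,z)=rt-|z|^2/(4t)$, $\p=0$ and $\omega=0$. In particular, for thick $U$ and large $t$,
\[
U+B_{c^*t-\frac{N+2}{c^*}\log t-C}\subset F_\theta(t)\subset U+B_{c^*t+\frac{N-4}{c^*}\log t+C}.
\]
\end{theorem}

This answers the question from \cite{HR2} mentioned in the introduction. We do not address the $o(1)$ behavior of the front or the convergence of its profile.

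\subsection{Examples}\label{ex}
\emph{Logarithmic subgraphs.} Assume Hypothesis~\ref{hyp}, and let $N\geqslant2$, $\beta\in\R$, $e=e_N$ and $U=\{y_N\leqslant\beta\log(2+|y'|)\}$. Put $\zeta=\nabla H(\lambda_ee)\in\partial\Sp$. By Lemma~\ref{convex}, the quantity $-\ell(t,t\zeta+w)-\lambda_ew_N$ is at least $c\min\{|w|,|w|^2/t\}$, and it is at most $C|w|^2/t$ when $|w|\leqslant t$. Hence, for $h=O(\log t)$ and with constants depending on $\beta$,
\[
\Phi_U(t,t\zeta+he)\asymp t^{-\frac{N+2}2}e^{-\lambda_eh}\int_{|y'|<\sqrt t}(2+|y'|)^{\lambda_e\beta}dy'.
\]
Thresholds \eqref{thr} hold for $\Phi_U$ without $\omega$ (see the proof of Theorem~\ref{th2}). So, up to $O(1)$, the front lags behind $t\zeta$ in the direction $e$ by
\[
\frac{3-\lambda_e\beta}{2\lambda_e}\log t,\qquad
\frac{N+2}{2\lambda_e}\log t-\frac1{\lambda_e}\log\log t,\qquad
\frac{N+2}{2\lambda_e}\log t,
\]
according as $\lambda_e\beta$ is greater than, equal to, or less than $1-N$. With $\lambda_e=c^*/2$, this gives the exact lag for \eqref{local}, where such supports were considered in \cite{HR2}.

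\emph{Failure of Hypothesis~\ref{hyp}\textup{(a)}.} Let $N=1$, $\beta\in(0,1)$, $\J(z)=C_\beta e^{-|z|-|z|^\beta}$, $U=[-1,0]$ and $r>1+\Lambda'(1)-\Lambda(1)$. The rightward speed is then $c^*_1=H(1)>H'(1)$. In the notation of Section~\ref{prelim}, $u(t,x)\leqslant e^{c_1^*t-x}\Pp^1(X_t\geqslant x)$. Under $\Pp^1$, $X_t$ has mean $H'(1)t$ and its jumps have the stretched exponential tail $e^{-z^\beta}$. Hence $\Pp^1(X_t\geqslant x)\leqslant Ce^{-ct^\beta}$ for $x\geqslant(c_1^*+H'(1))t/2$, see \cite{Na}, and the lag is at least of order $t^\beta$. Thus, under (J) and (F) alone, the error in \eqref{ot} cannot be replaced by any power $t^{\gamma}$ with $\gamma<1$.

\section{Preliminaries}\label{prelim}

\begin{lemma}\label{convex}
Assume \textup{(J)} and \textup{(F)}.
\begin{itemize}
\item[(i)] $L$ is finite and concave, $\max L=L(\p)=r$, $L(0)>r-1$ and $L(\zeta)\leqslant C-\mu|\zeta|$. The infimum defining $L(\zeta)$ is attained, and the minimizers are bounded for bounded $\zeta$. One has $\Sp=\{L>0\}$, $\overline\Sp=\{L\geqslant0\}$ and $\sup_{x\in\Sp}x\cdot e=c_e^*$. The function $\ell$ is Lipschitz on each cone $\{|z|\leqslant Kt\}$, and
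\begin{equation}\label{super}
\ell(t+s,z+w)\geqslant\ell(t,z)+\ell(s,w).
\end{equation}
\item[(ii)] Under Hypothesis~\ref{hyp}\textup{(a)}, there is $\varepsilon_0>0$ such that, near $V=\{L\geqslant-\varepsilon_0\}$, the minimizer $\xi(\zeta)=(\nabla H)^{-1}(\zeta)$ belongs to $\mathcal D$, $L$ is smooth, $\nabla L=-\xi$ and $D^2L<0$. There is $\delta_0>0$ such that $|\xi(\zeta)|\geqslant\delta_0$ if $\zeta\in V$ and $L(\zeta)\leqslant r/2$. For $\zeta\in V$ and $|w|\leqslant K\sigma$,
\begin{equation}\label{taylor}
\ell(\sigma,\sigma\zeta+w)\geqslant\sigma L(\zeta)-\xi(\zeta)\cdot w-C_K|w|^2/\sigma .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $H$ is convex and lower semicontinuous, and it is bounded on $\overline{B_\mu}$. It satisfies $H(0)=r$, $H(\xi)\geqslant r+\p\cdot\xi$ and $H(\xi)\geqslant r-1+ce^{\rho_0|\xi|/2}$. This gives the assertions on $L$ and its minimizers. Next, $L(\zeta)\geqslant0$ if and only if $\zeta\cdot e\leqslant c_e^*$ for all $e$. So $\{L\geqslant0\}=\overline\Sp$, and by concavity its interior is $\{L>0\}$. The function $\xi\mapsto\inf_{\tau>0}\tau H(\xi/\tau)$ is finite, convex and positively homogeneous, and it equals $c_e^*$ at $\xi=e$. It is therefore the support function of $\overline\Sp$. The claims on $\ell$ follow from concavity and homogeneity.

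(ii) On $\mathcal D$, $H$ is smooth with positive definite Hessian, so $\nabla H$ is a diffeomorphism onto an open set. Let $\zeta\in\overline\Sp$, and let $\lambda e$, $\lambda\geqslant0$, be a minimizer. The strictly convex function $s\mapsto H(se)-se\cdot\zeta$ has derivative $c_e^*-e\cdot\zeta\geqslant0$ at $s=\lambda_e$. Hence $\lambda\leqslant\lambda_e$, so $\lambda e\in\mathcal D$ and $\nabla H(\lambda e)=\zeta$. Thus $\overline\Sp\subset\nabla H(\mathcal D)$, and $V\subset\nabla H(\mathcal D)$ for small $\varepsilon_0$ by compactness. The properties of $L$ are those of a Legendre transform, and $\xi(\zeta)=0$ only for $\zeta=\p$. Finally, \eqref{taylor} follows from Taylor's formula if $|w|/\sigma$ is small, and from the local boundedness of $L$ otherwise.
\end{proof}

Let $X$ be the compound Poisson process with jump intensity $\J$ and $X_0=0$. Put $g(s)=r-f(s)/s$ and $g(0)=0$. By (F), $g$ is nondecreasing with values in $[0,r]$. The Feynman--Kac formula reads
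\begin{equation}\label{FK}
u(t,x)=e^{rt}\,\E\Big[u_0(x-X_t)\exp\Big(-\int_0^tg(u(t-\sigma,x-X_\sigma))d\sigma\Big)\Big].
\end{equation}
Its version at a stopping time $\tau\leqslant t$ gives
\begin{equation}\label{stop}
u(t,x)\leqslant\E\big[e^{r\tau}u(t-\tau,x-X_\tau)\big].
\end{equation}
Solutions are \emph{subadditive}: if $u_0=\sum_ku_0^k$ with $u_0^k\geqslant0$, then the corresponding solutions satisfy $u\leqslant\sum_ku^k$. This follows from \eqref{FK}, because $u\geqslant u^k$ by comparison and so $g(u)\geqslant g(u^k)$.

Under the tilted law $\Pp^\xi$, the process $X$ has jump intensity $\J(z)e^{\xi\cdot z}$. For $F\geqslant0$ depending on the path up to time $t$,
\begin{equation}\label{tilt}
e^{rt}\E[F]=\E^\xi\big[Fe^{tH(\xi)-\xi\cdot X_t}\big].
\end{equation}
In particular,
\begin{equation}\label{cher}
e^{rt}\Pp(|X_t-z|\leqslant R)\leqslant e^{tH(\xi)-\xi\cdot z+R|\xi|}.
\end{equation}
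Choosing $\xi=\mu z/|z|$, or the minimizer for $z/t$, we get for fixed $R$ and $K$
\begin{equation}\label{cher2}
e^{rt}\Pp(|X_t-z|\leqslant R)\leqslant
\begin{cases}C_Re^{Ct-\mu|z|}&\text{for all }z,\\ C_{R,K}e^{\ell(t,z)}&\text{for }|z|\leqslant Kt.\end{cases}
\end{equation}

In the rest of this section we assume Hypothesis~\ref{hyp}(a). All estimates are uniform for $\xi$ in the compact set $\K=\xi(V)\subset\mathcal D$. Under $\Pp^\xi$ we write $\bX_t=X_t-t\nabla H(\xi)$, which is a martingale.

\begin{lemma}\label{llt}
Under $\Pp^\xi$, $X_t$ has law $e^{-t\Lambda(\xi)}\delta_{\{0\}}+p_t^\xi(z)dz$, where $\Lambda(\xi)\geqslant c$ and $p^\xi_t\leqslant Ct^{-N/2}$ for $t\geqslant1$. For large $t$ and $|w|\leqslant2\sqrt t$, one has $\Pp^\xi(\bX_t\in w-Q)\geqslant ct^{-N/2}$. Moreover,
\begin{equation}\label{max}
\Pp^\xi\Big(\sup_{s\leqslant t}|\bX_s|\geqslant h\Big)\leqslant C\exp\big(-c\min\{h,h^2/t\}\big).
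\end{equation}
\end{lemma}

\begin{proof}
The function $\J_\xi=\J e^{\xi\cdot z}$ satisfies $c\one_{B_{\rho_0}}\leqslant\J_\xi\leqslant Ce^{-c|z|}$ a.e. The one-jump part of $p_t^\xi$ is $te^{-t\Lambda}\J_\xi$, which is exponentially small. The remaining part has Fourier transform $e^{-t\Lambda}(e^{t\widehat\J_\xi}-1-t\widehat\J_\xi)$. At frequencies $|k|\geqslant\varepsilon$, the lower bound on $\J_\xi$ gives $|\widehat\J_\xi|\leqslant\Lambda-c_\varepsilon$. So the transform is there at most $t^2e^{-c_\varepsilon t}|\widehat\J_\xi|^2$, whose integral is exponentially small. Taylor expansion at $k=0$ now shows that $t^{N/2}p_t^\xi(t\nabla H(\xi)+\sqrt t\,y)$ converges, uniformly in $y$ and $\xi$, to the centered Gaussian density with covariance $D^2H(\xi)$. This gives the two local bounds; for bounded $t$ we use $p_t^\xi\leqslant C$. Estimate \eqref{max} is Doob's inequality for the exponential martingales of the coordinates.
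\end{proof}

The next lemma is of a classical type, see \cite{PP}, but we need it uniformly in several parameters. The combination of optional stopping and positive correlation in part (i) is borrowed from \cite{DSW}.

\begin{lemma}\label{ballot}
Fix $\delta\in(0,1)$, and let $Y=\eta\cdot\bX$ with $\delta\leqslant|\eta|\leqslant1/\delta$. For $d\geqslant0$, put
\[
\pi(a,d,T)=\min\{1,a(T^{-1/2}+d)\}.
\]
The constants below may depend on $\delta$.
\begin{itemize}
\item[(i)] For $b\geqslant0$ and $a,T\geqslant1$,
\[
\Pp^\xi\big(a+dk+bk^{1/3}+Y_k\geqslant0\text{ for all integers }1\leqslant k\leqslant T\big)\leqslant C_b\,\pi(a,d,T).
\]
\item[(ii)] There are $a_0,K\geqslant1$ such that, for $a\geqslant a_0$ and $T\geqslant a_0^2$, the following event has probability at least $c\,\pi(a,d,T)$:
\begin{gather*}
a+ds+Y_s\geqslant s^{1/3}\quad\text{and}\quad|\bX_s|\leqslant a_0+s^{3/5}\quad\text{for all }s\in[0,T],\\
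a+dT+Y_T\geqslant c\sqrt T\quad\text{and}\quad|\bX_T|\leqslant K\sqrt T .
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $d\leqslant1$. Let $Z_k=a+dk+bk^{1/3}+Y_k$ and $y_k=Y_k-Y_{k-1}$. Let $\tau$ be the first integer with $Z_\tau<0$, and $P_n=\Pp^\xi(\tau>n)$. At time $\tau$,
\[
Z_\tau\geqslant y_\tau\geqslant-\tau^{1/3}-\sum_k|y_k|\one_{\{|y_k|>k^{1/3}\}},
\]
and the last sum has bounded expectation. Since $\E^\xi Y_{\tau\wedge n}=0$, it follows that
\[
\E^\xi[Z_n;\tau>n]\leqslant Ca+d\,\E^\xi(\tau\wedge n)+C_b\E^\xi(\tau\wedge n)^{1/3}
\leqslant Ca+C_b\sum_{k<n}\big(d+(k+1)^{-2/3}\big)P_k .
\]
Both $\one_{\{\tau>n\}}$ and $Y_n^+$ are nondecreasing functions of the independent variables $y_k$. By Harris' inequality, the left side is at least $P_n\E^\xi Y_n^+$. The second and fourth moments of $Y_n$ give $\E^\xi Y_n^+\geqslant c\sqrt n$. Hence $q_n=\sqrt{n+1}\,P_n$ satisfies
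\[
q_n\leqslant Ca+C_b\sum_{k<n}\big(d(k+1)^{-1/2}+(k+1)^{-7/6}\big)q_k .
\]
By the discrete Gronwall inequality, $q_n\leqslant C_ba$ for $n\leqslant d^{-2}$. We conclude by taking $n=\lfloor\min\{T,d^{-2}\}\rfloor$.

(ii) The event increases with $a$ and $d$. Suppose first that $d=0$. We may then assume $a\leqslant\sqrt T$. Let $\tau'$ be the first time at which $|\bX_s|>a_0+s^{3/5}$, and let $\tau$ be the minimum of $\tau'$ and the first time at which $a+Y_s<s^{1/3}$. By \eqref{max} and the Cauchy--Schwarz inequality,
\[
\E^\xi[1+|\bX_{\tau'}|;\tau'<\infty]\leqslant C\sum_{k\geqslant0}\sqrt{k+1}\,e^{-c(a_0+k)^{1/5}},
\]
which tends to $0$ as $a_0\to+\infty$. By (i), $\Pp^\xi(\tau>s)\leqslant Ca/\sqrt s$. Hence $\E^\xi\tau^{1/3}\leqslant Ca^{2/3}$ and $\E^\xi(\tau\wedge T)\leqslant Ca\sqrt T$. For large $a_0$, optional stopping gives
\[
\E^\xi[a+Y_T;\tau>T]\geqslant a-\E^\xi\tau^{1/3}-\E^\xi[a+C|\bX_{\tau'}|;\tau'<\infty]\geqslant a/2,
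\]
and also $\E^\xi[|\bX_T|^2;\tau>T]\leqslant C\E^\xi(\tau\wedge T)\leqslant Ca\sqrt T$. In $\E^\xi[a+Y_T;\tau>T]$, the paths with $a+Y_T<c\sqrt T$ contribute at most $Cca$, and those with $|\bX_T|>K\sqrt T$ contribute at most $Ca/K$. For $c$ small and $K$ large, the remaining paths contribute at least $a/4$. On them $a+Y_T\leqslant CK\sqrt T$, which proves the claim for $d=0$.

Now let $d>0$. We may assume $d\leqslant1$. Let $M\geqslant a_0^2$ be a large constant and $T_0=M/d^2$. If $T\leqslant T_0$, the case $d=0$ suffices. Otherwise, take the event for $d=0$ on $[0,T_0]$. Its probability is at least $c\min\{1,ad/\sqrt M\}\geqslant c_M\pi(a,d,T)$. Require in addition that
\[
|\bX_s-\bX_{T_0}|\leqslant\tfrac14\min\{\delta ds,s^{3/5}\}\ \text{ on }[T_0,T],\qquad|\bX_T-\bX_{T_0}|\leqslant K'\sqrt T .
\]
This requirement is independent of the past. By Kolmogorov's inequality on the intervals $[T_0,2^kT_0]$, it fails with probability at most $CM^{-1/5}+CK'^{-2}\leqslant1/2$ for large $M$ and $K'$. When both events hold and $s\in[T_0,T]$, we have $a+ds+Y_s\geqslant\frac34ds\geqslant\frac34\sqrt{Ms}$ and $|\bX_s|\leqslant K\sqrt{T_0}+\frac14s^{3/5}\leqslant s^{3/5}$. This proves (ii), with $K+K'$ in place of $K$.
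\end{proof}

\begin{lemma}\label{tube}
Let $\varepsilon,K>0$. For large $T$ and $|w|\leqslant K\sqrt T$,
\[
\Pp^\xi\Big(\sup_{s\leqslant T}\Big|\bX_s-\frac sTw\Big|\leqslant\varepsilon\sqrt T,\ \bX_T\in w-Q\Big)\geqslant c_{\varepsilon,K}T^{-N/2}.
\]
\end{lemma}

\begin{proof}
Let $\gamma\leqslant K^{-2}$ be small. With probability at least $c_{\gamma,K}$, the path stays within $\sqrt{\gamma T}$ of $sw/T$ on $[0,(1-\gamma)T]$. This follows from the invariance principle, which is uniform in $\xi$ and $w/\sqrt T$ by compactness. The path is then within $2\sqrt{\gamma T}$ of $w$. By Lemma~\ref{llt}, it ends in $w-Q$ with conditional probability at least $c(\gamma T)^{-N/2}$, where $c$ does not depend on $\gamma$.

If the path moves by more than $\varepsilon\sqrt T/2$ during the last interval, then it moves by more than $\varepsilon\sqrt T/4$ during one of the two halves of that interval. Apply Kolmogorov's inequality to this half and Lemma~\ref{llt} to the other. The probability of making such a move and ending in $w-Q$ is at most $C\gamma\varepsilon^{-2}(\gamma T)^{-N/2}$. A small choice of $\gamma$ concludes the proof.
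\end{proof}

\section{Proofs}\label{proofs}
\subsection{Arbitrary Initial Data}
Theorem~\ref{th1} is trivial for bounded $t$, so we take $t$ large. Fix $x$, and write $\Phi_j,\Psi_j$ for the terms of $\Phi=\Phi(t,x)$ and $\Psi=\Psi(t,x)$. Put
\[
\zeta_j=(x-j)/t,\qquad \ell_j=tL(\zeta_j),\qquad \xi_j=\xi(\zeta_j)\ \text{ if }\zeta_j\in V.
\]
Outside $V$ we have $L(\zeta)\leqslant-c(1+|\zeta|)$. By \eqref{cher2}, there is $c_1>0$ such that
\begin{equation}\label{far}
\sum_{\zeta_j\notin V}\Big(e^{\ell_j}+e^{rt}\Pp(x-X_t\in Q_j)\Big)\leqslant Ce^{-3c_1t}.
\end{equation}
For $\zeta_j\in V$, \eqref{tilt} and Lemma~\ref{llt} give $e^{rt}p_t^0\leqslant Ct^{-N/2}e^{\ell_j}$ on $x-Q_j$. Hence, if $u_0(x)=0$, every set $I$ of cells satisfies
\begin{equation}\label{lin}
e^{rt}\sum_{j\in I}\E[(u_0\one_{Q_j})(x-X_t)]\leqslant Ct\sum_{j\in I}\Phi_j+Ce^{-3c_1t}.
\end{equation}

We also record a stability property. Suppose that $t$ and $x$ are changed by at most $R$, and each $m_j$ by a factor in $[1/R,R]$. Each $\Phi_j$ with $\zeta_j\in V$ then changes by a bounded factor, since $\ell$ is Lipschitz on cones. By \eqref{far}, applied before and after the change, for $t$ large in terms of $R$,
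\begin{equation}\label{stab}
\text{if }\Phi\geqslant e^{-c_1t},\text{ then }\Phi,\ A\text{ and }\Psi\text{ change by factors in }[1/C_R,C_R].
\end{equation}

The essential case is
\begin{equation}\label{regime}
e^{-c_1t}\leqslant\Phi\leqslant1,\qquad\text{so that }\Phi=e^{1-A}.
\end{equation}
In this case, call $j$ \emph{active} if $\zeta_j\in V$ and $\Phi_j\geqslant t^{-N-2}\Phi$. There are $O(t^N)$ cells with $\zeta_j\in V$, so
\begin{equation}\label{inact}
\sum_{j\text{ inactive}}\Phi_j\leqslant Ct^{-2}\Phi,\qquad\sum_{j\text{ inactive}}\Psi_j\leqslant Ct^{-1}\Psi .
\end{equation}
For active $j$, taking the logarithm of $\Phi_j$ gives $\ell_j=D_j-A+O(\log t)$. Since $\sigma t^{-1}\log t\leqslant C\sigma^{1/5}$ for $\sigma\leqslant t$, we get
\begin{equation}\label{drift}
\Big|\sigma L(\zeta_j)-\frac\sigma t(D_j-A)\Big|\leqslant C\sigma^{1/5},\qquad0\leqslant\sigma\leqslant t.
\end{equation}
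Call an active $j$ \emph{critical} if $D_j\leqslant rt/4$. Then $L(\zeta_j)\leqslant r/2$, so $|\xi_j|\geqslant\delta_0$ and Lemma~\ref{ballot} applies with $\eta=\pm\xi_j$. For noncritical $j$, we have $\min\{1,AD_j/t\}\asymp1$. Finally, for all $A,D\geqslant1$,
\begin{equation}\label{prod}
\pi(A,D/t,t)\,\pi(D,A/t,t)\asymp\min\{1,AD/t\}.
\end{equation}
Indeed, if $A,D\leqslant\sqrt t$, the two factors are of order $A/\sqrt t$ and $D/\sqrt t$. If $D\geqslant\sqrt t$, they are of order $\min\{1,AD/t\}$ and $1$. The remaining case is symmetric.

\begin{proof}[Proof of the upper bound in Theorem~\ref{th1}]
The solution with datum $u_0\one_{\{x\}}$ equals $\omega(t,x)$ at $x$. By subadditivity, we may therefore assume $u_0(x)=0$. The bound is trivial if $\Phi>1$, and it follows from \eqref{lin} if $\Phi<e^{-c_1t}$. So assume \eqref{regime}, and let $n=\lfloor t/4\rfloor$.

\emph{Step 1. A common barrier near $x$.} We use the method of mixtures \cite{RS}. Fix $\varepsilon>0$ such that $\K'=\K+\overline{B_\varepsilon}\subset\mathcal D$, and set
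\[
M_k=\int_{\K'}e^{\eta\cdot X_k-kH(\eta)}d\eta,\qquad\tau=\min\{k\in\mathbb N,\ k\geqslant1:\ M_k>e^A\}.
\]
Since $e^{rk}M_k$ is a $\Pp$-martingale, $\E[e^{r\tau};\tau\leqslant n]\leqslant|\K'|e^{-A}\leqslant C\Phi$. Jensen's inequality on $B_{\varepsilon/k}(\xi)$ shows that, on $\{\tau>n\}$,
\begin{equation}\label{fwd}
\xi\cdot X_k-kH(\xi)\leqslant A+N\log k+C\qquad\text{for all }\xi\in\K\text{ and }1\leqslant k\leqslant n.
\end{equation}
Let $u_j$ be the solution with datum $u_0\one_{Q_j}$. Apply \eqref{stop} at time $\tau\wedge n$, and then subadditivity. The inactive cells contribute at most $C\Phi$, by \eqref{lin} and \eqref{inact}. Thus
\begin{equation}\label{split}
u(t,x)\leqslant C\Phi+\sum_{j\text{ active}}I_j,\qquad I_j=e^{rn}\E[u_j(t-n,x-X_n);\tau>n].
\end{equation}
It remains to prove $I_j\leqslant C\Psi_j$. Fix an active $j$, and drop the index from $\xi_j,\zeta_j,D_j$.

\emph{Step 2. A barrier near $Q_j$.} Put $Z_s=x-j-X_{t-s}$ and $R_s=sH(\xi)-\xi\cdot Z_s$. Then
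\[
(t-s)H(\xi)-\xi\cdot X_{t-s}=\ell_j-R_s .
\]
Let $\rho$ be the largest integer $s\in[1,2n]$ such that $R_s>D+(N+4)\log(1+s)$, with $\rho=0$ if there is none. Then $t-\rho$ is a stopping time, and $t-\rho\geqslant n$. By the Markov property, \eqref{stop} and \eqref{tilt},
\[
I_j\leqslant e^{\ell_j}\sum_{s=0}^{2n}\E^\xi\big[e^{-R_s}u_j(s,j+Z_s);\ \tau>n,\ \rho=s\big].
\]
By \eqref{cher2} and $e^{-D}\leqslant m_j$, on $\{\rho=s\}$ the integrand is at most $h_s(Z_s)$, where
\[
h_0(z)=Cu_0(j+z)\one_Q(z),\qquad h_s(z)=m_j(1+s)^{-N-4}\min\{1,Ce^{Cs-\mu|z|}\}\quad(s\geqslant1).
\]
These functions satisfy
\begin{equation}\label{hs}
\int(1+s+|z|)h_s(z)dz\leqslant\frac{Cm_j}{(1+s)^3}\quad(s\geqslant0),\qquad\sup h_s\leqslant\frac{m_j}{(1+s)^3}\quad(s\geqslant1).
\end{equation}
For $n<s\leqslant2n$, Lemma~\ref{llt} gives $\E^\xi h_s(Z_s)\leqslant Ct^{-N/2}m_js^{-3}$. These terms contribute at most $Ct^{-N/2-2}m_je^{\ell_j}\leqslant C\Psi_j$ to $I_j$.

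\emph{Step 3. The terms with $s\leqslant n$.} Split $[0,t-s]$ into the three blocks
\[
[0,n],\qquad[n,t-s-n],\qquad[t-s-n,t-s].
\]
The middle one has length at least $t/4$. The event $\{\tau>n\}$ depends only on the first block. By \eqref{fwd} and \eqref{drift}, it implies
\[
A+\frac Dtk+Ck^{1/3}-\xi\cdot\bX_k\geqslant0\qquad(1\leqslant k\leqslant n).
\]
The walk $\bX^*_k=\bX_{t-s}-\bX_{t-s-k}$, $k\leqslant n$, depends only on the third block and has the same law as $(\bX_k)$. We have $R_{s+k}=R_s+kL(\zeta)-\xi\cdot\bX^*_k$ and $|R_s|\leqslant C(s+|Z_s|)$. By the maximality of $\rho$ and \eqref{drift}, $\{\rho=s\}$ therefore implies $\mathcal G(Z_s)$, where
\[
\mathcal G(z)=\Big\{CD(1+s+|z|)+\frac Atk+Ck^{1/3}+\xi\cdot\bX^*_k\geqslant0\text{ for }1\leqslant k\leqslant n\Big\}.
\]
For critical $j$, Lemma~\ref{ballot}(i) and \eqref{prod} give
\[
\Pp^\xi(\tau>n)\,\Pp^\xi(\mathcal G(z))\leqslant C(1+s+|z|)\min\{1,AD/t\}.
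\]
For noncritical $j$, this inequality is trivial.

Condition on the first and third blocks. On the event that the middle block contains a jump, $Z_s$ has a density bounded by $Ct^{-N/2}$. The contribution of this event to $\E^\xi[h_s(Z_s);\tau>n,\rho=s]$ is thus at most
\[
Ct^{-N/2}\int h_s(z)\,\Pp^\xi(\tau>n)\,\Pp^\xi(\mathcal G(z))\,dz\leqslant\frac{Ct^{-N/2}m_j}{(1+s)^3}\min\Big\{1,\frac{AD}t\Big\}.
\]
The complementary event has probability at most $e^{-ct}$, and it contributes at most $Ce^{-ct}m_j(1+s)^{-3}$. For $s\geqslant1$ this follows from \eqref{hs}. For $s=0$, the conditional law of $Z_0$ consists of a bounded density and an atom at $x-j$, where $h_0$ vanishes because $u_0(x)=0$.

Summing over $s$ gives $I_j\leqslant C\Psi_j$, and \eqref{split} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th1}]
\emph{Step 1. Reductions.} The bound is trivial if $\Phi<e^{-c_1t}$, since $\Psi\leqslant t\Phi$. By (J), some convolution power of $\J$ is bounded below on $B_{\sqrt N}$. Hence $u(1,\cdot)\geqslant cm_j$ on $Q_j$. By comparison and \eqref{stab}, it suffices to treat step data $u_0=\sum_jm_j\one_{Q_j}$. If $\Phi>1$, multiply $u_0$ by a constant in $(0,1)$ so that $\Phi=\Psi=1$. We may thus assume \eqref{regime}.

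Now set $u_0$ to zero on the inactive cells. This decreases the solution, which we still call $u$. We keep the numbers $A$, $\Phi$ and $\Psi_j$, and we write $\Phi'$ for the function \eqref{Phi} of the new datum. Thus $\Phi'(t,x)\leqslant e^{1-A}$.

\emph{Step 2. Selection of cells.} Let $\Gamma=2\sum_{k\in\mathbb Z^N}(1+|k|)^{-N-1}$. Call an active $j$ \emph{good} if $\Psi_i\leqslant\Gamma(1+|i-j|)^{N+1}\Psi_j$ for all active $i$. The active cells that are not good have total weight at most
\[
\sum_{i\text{ active}}\ \sum_j\frac{\Psi_i}{\Gamma(1+|i-j|)^{N+1}}\leqslant\frac12\sum_{i\text{ active}}\Psi_i .
\]
By \eqref{inact}, it follows that $\sum_{j\text{ good}}\Psi_j\geqslant\Psi/4$. Also $\min\{1,AD_j/t\}\leqslant D_j\min\{1,AD_i/t\}$. So, for $j$ good and $i$ active,
\begin{equation}\label{good}
m_ie^{\ell_i}\leqslant\Gamma(1+|i-j|)^{N+1}D_jm_je^{\ell_j}.
\end{equation}
Let $G=\int_0^tg(u(t-\sigma,x-X_\sigma))d\sigma$. By \eqref{FK} and \eqref{tilt},
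\[
u(t,x)\geqslant c\sum_{j\text{ good}}m_je^{\ell_j}\,\E^{\xi_j}\big[e^{-G};\ \bX_t\in-Q\big].
\]
Fix a good $j$, and drop the index from $\xi_j,\zeta_j,D_j$. It suffices to find an event $\mathcal E\subset\{\bX_t\in-Q\}$ on which $G\leqslant C$, and such that
\begin{equation}\label{PE}
\Pp^\xi(\mathcal E)\geqslant ct^{-N/2}\min\{1,AD/t\}.
\end{equation}

\emph{Step 3. The event $\mathcal E$.} Let $T=t/3$ and
\[
W_\sigma=A\Big(1-\frac\sigma t\Big)+D\frac\sigma t-\xi\cdot\bX_\sigma .
\]
We construct $\mathcal E$ so that, on it,
\begin{align}
W_\sigma&\geqslant c\sigma^{1/3}-C,&|\bX_\sigma|&\leqslant C(1+\sigma^{3/5})&&\text{for }\sigma\in[0,2T],\label{E1}\\
W_{t-s}&\geqslant D/6+s^{1/3}-C,&|\bX_{t-s}|&\leqslant C(1+s^{3/5})&&\text{for a.e.\ }s\in[0,T].\label{E2}
\end{align}
Suppose first that $j$ is critical. We impose three conditions.
\begin{itemize}
\item On $[0,T]$, the process $\bX$ satisfies the event of Lemma~\ref{ballot}(ii) with $\eta=-\xi$, $a=a_0+A/2$ and $d=D/t$.
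\item The reversed process $\bX^*_s=\bX_t-\bX_{(t-s)-}$, $s\leqslant T$, satisfies the same event with $\eta=\xi$, $a=a_0+D/2$ and $d=A/t$.
\item Given these two independent pieces, $(\bX_{T+s}-\bX_T)_{s\leqslant T}$ satisfies the event of Lemma~\ref{tube} with $w=-\bX_T-\bX^*_T$ and a small constant $\varepsilon$. Note that $|w|\leqslant2K\sqrt T$.
\end{itemize}
Then $\bX_t\in-Q$, and \eqref{PE} follows from \eqref{prod}. The first condition gives \eqref{E1} on $[0,T]$, together with $W_T\geqslant c\sqrt T-C$. For a.e.\ $s$ we have $\bX_{t-s}=\bX_t-\bX_s^*$, and hence
\[
W_{t-s}=D\Big(1-\frac st\Big)+A\frac st+\xi\cdot\bX_s^*+O(1).
\]
So the second condition gives \eqref{E2}, together with $W_{2T}\geqslant c\sqrt T-C$ almost surely. On $[T,2T]$, $W$ differs from its linear interpolation by $O(\varepsilon\sqrt T+1)$, and $|\bX|\leqslant C\sqrt T$. For small $\varepsilon$, this gives \eqref{E1} on $[T,2T]$.

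If $j$ is not critical, impose the same conditions with any unit vector $\eta$. Then \eqref{PE} and the bounds on $|\bX|$ hold as before. Since $D>rt/4$, these bounds alone imply the bounds on $W$ in \eqref{E1} and \eqref{E2}.

\emph{Step 4. Absorption near $x$.} Let $1\leqslant\sigma\leqslant2T$. On $\mathcal E$, \eqref{taylor}, \eqref{drift} and \eqref{E1} give
\[
\ell(\sigma,X_\sigma)\geqslant W_\sigma-A-C\sigma^{1/5}\geqslant c\sigma^{1/3}-A-C .
\]
Applying \eqref{super} to each term of $\Phi'$, we obtain
\[
\Phi'(t-\sigma,x-X_\sigma)\leqslant C\Phi'(t,x)e^{-\ell(\sigma,X_\sigma)}\leqslant Ce^{-c\sigma^{1/3}}.
\]
For step data, $z\in Q_i$ and $s\geqslant1$, we have $\omega(s,z)\leqslant e^{(r-1)s}m_i\leqslant C\Phi'(s,z)$, because $L(0)>r-1$. The upper bound of Theorem~\ref{th1}, already proved, thus gives $u\leqslant C(\Phi'+\sqrt{\Phi'})+Ce^{-ct}$ at times $t-\sigma\geqslant T$. Therefore
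\begin{equation}\label{abs1}
u(t-\sigma,x-X_\sigma)\leqslant Ce^{-c\sigma^{1/3}}.
\end{equation}

\emph{Step 5. Absorption near $Q_j$.} Let $s\leqslant T$ satisfy \eqref{E2}. Put $z=x-X_{t-s}=j+s\zeta-\bX_{t-s}$, so that $|z-j|\leqslant C(1+s)$. By \eqref{FK},
\[
u(s,z)\leqslant\sum_{i\text{ active}}m_ie^{rs}\Pp(z-X'_s\in Q_i),
\]
where $X'$ is a copy of $X$. For a large constant $K_1$, the terms with $|i-j|>K_1(1+s)$ sum to at most $Ce^{-s}$, by \eqref{cher2}. By \eqref{cher} with the tilt $\xi_i$, each other term is at most
\[
Cm_ie^{sH(\xi_i)-\xi_i\cdot(z-i)}=Cm_ie^{\ell_i-[(t-s)H(\xi_i)-\xi_i\cdot X_{t-s}]}\leqslant Cm_ie^{\ell_i-\ell(t-s,X_{t-s})}.
\]
Write $(t-s)L(\zeta)=\ell_j-sL(\zeta)$. Then \eqref{taylor}, \eqref{drift} and \eqref{E2} give
\[
\ell(t-s,X_{t-s})\geqslant\ell_j-D+W_{t-s}-C(1+s^{1/5}).
\]
Using \eqref{good}, \eqref{E2} and $m_j=e^{1-D}$, we conclude that
\begin{equation}\label{abs2}
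u(s,z)\leqslant C(1+s)^{2N+1}De^{-D/6}e^{-s^{1/3}+Cs^{1/5}}+Ce^{-s}\leqslant Ce^{-cs^{1/3}}.
\end{equation}
Since $g(u)\leqslant Cu^\alpha$, estimates \eqref{abs1} and \eqref{abs2} show that $G\leqslant C$ on $\mathcal E$. Hence $u(t,x)\geqslant c\sum_{j\text{ good}}\Psi_j\geqslant c\Psi/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The second implication in \eqref{thr} follows from $\Psi\leqslant A\Phi$. For the first, Theorem~\ref{th1} provides $c_*\in(0,1)$ such that $u\geqslant c_*$ wherever $\Phi\geqslant1$ and $t$ is large. Let $y'=f(y)$ with $y(0)=c_*$. Choose $T_0$ with $y(T_0)>(1+\theta)/2$, and then $R$ with $e^{rT_0}\Pp(|X_{T_0}|\geqslant R)<(1-\theta)/2$. If $t$ and $\Phi(t,x)$ are large enough, \eqref{stab} gives $\Phi(t-T_0,\cdot)\geqslant1$ on $B_R(x)$. So $u(t-T_0,\cdot)\geqslant c_*$ there. Split the constant datum $c_*$ into its parts inside and outside $B_R(x)$. Subadditivity yields
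\[
y(T_0)\leqslant u(t,x)+e^{rT_0}\Pp(|X_{T_0}|\geqslant R),
\]
and hence $u(t,x)>\theta$.

Finally, \eqref{super} and $L(\p)=r$ give
\[
\Phi(t+T,x+T\p)\geqslant2^{-1-N/2}e^{rT}\Phi(t,x)\qquad\text{for }t\geqslant T.
\]
For large $T$, the two inclusions follow from this and \eqref{thr}.
\end{proof}

\subsection{Unbounded Initial Support}

\begin{proof}[Proof of Theorem~\ref{th2}]
Here the constants may depend on $\theta,R,\delta$. Since $m(1+\log\frac1m)\leqslant1$ on $(0,1]$,
\[
m_j/t\leqslant m_j\min\{1,D_j/t\}\leqslant1/t .
\]
Every cell that meets $U$ has a part of $U$ of measure at least $\delta$ within distance $R$. As $\ell$ is Lipschitz on cones, \eqref{far} gives
\[
c\Phi_U-Ce^{-ct}\leqslant\Phi\leqslant C\Phi_U+Ce^{-ct}.
\]
Thickness also gives, for $y\in U$ and any fixed $K$,
\begin{equation}\label{single}
\Phi_U(t,x)\geqslant c_Kt^{-\frac{N+2}2}e^{\ell(t,x-y)}\qquad\text{if }|x-y|\leqslant Kt .
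\end{equation}
Taking $y=x$ and using $L(0)>r-1$, we get $\omega\leqslant C\Phi_U$. By \eqref{thr}, there is $C_1>1$ such that, for large $t$,
\begin{equation}\label{sand}
\{\Phi_U>C_1\}\subset F_\theta(t)\subset\{\Phi_U>1/C_1\}.
\end{equation}

Suppose that $1/C_1<\Phi_U(t,x)\leqslant C_1$. The points $y\in U$ with $(x-y)/t\in V$ carry at least half of $\Phi_U(t,x)$. By \eqref{single}, they satisfy $\ell(t,x-y)\leqslant C\log t$, and so $|\xi((x-y)/t)|\geqslant\delta_0$. For fixed $R'$ and large $t$, \eqref{taylor} then gives
\[
\sum_{k=1}^N\sum_\pm\Phi_U(t,x\pm R'e_k)\geqslant\tfrac12e^{\delta_0R'/\sqrt N-1}\Phi_U(t,x).
\]
If $R'$ is large, one of these $2N$ values exceeds $C_1$. So both sets in \eqref{O1} lie between $\{\Phi_U>C_1\}$ and its closed $R'$-neighborhood. This proves \eqref{O1}.

The first inclusion in \eqref{logs} follows from \eqref{single} and \eqref{sand}. Since $|\nabla L|\asymp1$ near $\partial\Sp$, the coarea formula gives
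\begin{equation}\label{coarea}
\int_{\R^N\setminus\Sp_t(h)}e^{\ell(t,z)}dz\asymp t^{N-1}e^h\qquad\text{for }h=O(\log t).
\end{equation}
Hence $x\notin U+\Sp_t(h)$ implies $\Phi_U(t,x)\leqslant Ct^{(N-4)/2}e^h$, which gives the second inclusion. The concavity of $L$ and $L(\p)=r$ give $d_{\mathcal H}(\Sp_t(h),t\Sp)\leqslant C|h|$ for these $h$. The $O(\log t)$ bound follows.

It remains to prove optimality. For a ball $U$, we have $\Phi_U\asymp t^{-(N+2)/2}e^{\ell(t,x)}$ when $x/t\in V$. So the first coefficient is optimal. For the second, take $t_n\to+\infty$, $h_n=\frac{4-N}2\log t_n+C'$ and
\[
U=\R^N\setminus\bigcup_n\big(x_n-\Sp_{t_n}(h_n)\big),
\]
with the points $x_n$ sufficiently far apart. The holes are convex and well separated, so $U$ is thick with constants independent of $C'$. By construction $x_n\notin U+\Sp_{t_n}(h_n)$. By \eqref{coarea}, $\Phi_U(t_n,x_n)\geqslant ce^{C'}$ for large $n$. If $C'$ is large, \eqref{sand} therefore gives $x_n\in F_\theta(t_n)$.
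\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
(i) By \eqref{FK} and \eqref{cher2},
\begin{equation}\label{mean}
\int_{B_1(tx)}u(t,\cdot)\leqslant\sum_jm_je^{rt}\Pp\big(|X_t-tx+j|\leqslant1+\sqrt N\big)\leqslant Ct^Ne^{t\varphi_t(x)}+Ce^{-t}.
\end{equation}
This proves the second limit.

For the first limit we truncate. For large $n$, let $\kappa_n=\int_{B_n}\J$, $\J_n=\kappa_n^{-1}\J\one_{B_n}$ and
\[
f_n(s)=\min\{(r-1/n)s,f(s)\}-(1-\kappa_n)s .
\]
The function $f_n$ is concave and linear near $0$, and its positive zero $\theta_n$ tends to $1$. The solution $u$ lies above the solution $v$ of
\[
v_t=\kappa_n(\J_n\star v-v)+f_n(v),\qquad v(0,\cdot)=\theta_nu_0 .
\]
In the time variable $\kappa_nt$, the function $v/\theta_n$ solves a problem satisfying (J), (F) and Hypothesis~\ref{hyp}. In the original time, its function $\ell$ is $tL_n(z/t)$, where $L_n$ is defined from
\[
H_n(\xi)=\int_{B_n}\J(z)e^{\xi\cdot z}dz-1+r-1/n .
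\]
The functions $H_n$ are continuous and uniformly superlinear, and they increase to $H$. Hence $L_n$ increases to $L$, locally uniformly by Dini's theorem.

Let $\theta\in(0,1)$, and fix $n$ such that $\theta_n>\theta$ and $L_n\geqslant L-\varepsilon/4$ on $\overline\Sp$. If $\varphi_t(x)\geqslant\varepsilon$, some $j$ satisfies $t^{-1}\log m_j+L(x-j/t)\geqslant\varepsilon/2$. In particular $x-j/t\in\Sp$. The $j$th term of $\Phi$ for the truncated problem is then at least $ct^{-1-N/2}e^{\varepsilon t/4}$ at the point $tx$. By \eqref{thr}, $u(t,tx)>\theta$ for large $t$, uniformly in such $x$.

(ii) Since $m_j\leqslant1$ and $\{L\geqslant-1\}$ is compact, the functions $\max\{\varphi_t,-1\}$ are uniformly Lipschitz. The condition on $\varphi_t$ therefore holds uniformly on compact sets, and it is sufficient by (i).

Conversely, let $\W$ be the spreading set in the mean. For $\gamma>0$, \eqref{super} gives
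\begin{equation}\label{shift}
(1+\gamma)\varphi_{(1+\gamma)t}(x')\geqslant\varphi_t(x)+\gamma r,\qquad x'=\frac{x+\gamma\p}{1+\gamma}.
\end{equation}
Suppose that $x\notin\overline\W$ and $\limsup\varphi_t(x)\geqslant0$. For small $\gamma$, we get $x'\notin\overline\W$ and $\limsup\varphi_t(x')>0$. By (i), $u(t,\cdot)\to1$ on $B_1(tx')$ along a sequence of times, a contradiction. Suppose next that $x'\in\W$ and $\liminf\varphi_t(x')\leqslant0$. For small $\gamma$, the point $x$ in \eqref{shift} lies in $\W$ and $\liminf\varphi_t(x)<0$. This contradicts (i) as well.

Finally, let $r<1$. We have $u(t-s,\cdot)\leqslant e^su(t,\cdot)$, and Duhamel's formula gives, for $T\leqslant t$,
\[
u(t,y)\leqslant e^{-(1-r)T}+e^T(\J\star u)(t,y).
\]
Since $\J\in L^1\cap L^\infty$, locally uniform convergence to $0$ in the mean outside $\overline\W$ implies $(\J\star u)(t,tx)\to0$ locally uniformly there. Letting $T\to+\infty$, we obtain $u(t,tx)\to0$.

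(iii) Let $\mathcal C=\R^+\mathcal U(U)$. By \eqref{dir}, $\mathcal U(U)=\mathcal U(U_\delta)$ is the complement of the open set $\mathcal B(U)$, so $\mathcal C$ is closed. Define $\overline\varphi_t$ like $\varphi_t$, with $m_j$ replaced by $\sup_{Q_j}u_0$. As in \eqref{mean},
\[
u(t,tx)\leqslant Ct^Ne^{t\overline\varphi_t(x)}+Ce^{-t}.
\]
If $y_n\in U$, $t_n\to+\infty$ and $y_n/t_n\to y\neq0$, then $y/|y|\notin\mathcal B(U)$, so $y\in\mathcal C$. Conversely, each $y\in\mathcal C$ is the limit of $y_t/t$ for some points $y_t\in U_\delta$. Near each $y_t$ there is a cell whose mass is bounded below in terms of $\delta$. Hence $\varphi_t(x)$ and $\overline\varphi_t(x)$ both converge to $\max_{y\in\mathcal C}L(x-y)$.

This limit is positive on $\W=\mathcal C+\Sp$ and negative outside $\overline\W=\mathcal C+\overline\Sp$. The two limits in Definition~\ref{def} follow as in (ii). Lastly, each point of $\operatorname{int}\overline\W$ is a convex combination of $\p$, with positive weight, and of a point of $\mathcal C+\overline\Sp$. It therefore belongs to $\W$, and $\W=\operatorname{int}\overline\W$.
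\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
Let $X$ be the Brownian motion with generator $\Delta$, and take $H(\xi)=|\xi|^2+r$ and $\mathcal D=\R^N$. Then \eqref{FK}--\eqref{cher2} hold. Lemma~\ref{convex} is explicit, and Lemma~\ref{llt} holds with no atom. Lemmas~\ref{ballot} and~\ref{tube} use only Lemma~\ref{llt}, the moments of the increments, and their independence and stationarity, so they remain valid.

In the proofs of Theorem~\ref{th1}, Corollary~\ref{cor} and Theorem~\ref{th2}, the kernel enters otherwise in only two ways. The first is through the paths without jumps, which produce $\omega$ and are now absent. The second is the bound $u(1,\cdot)\geqslant cm_j$ on $Q_j$, which now follows from the positivity of the heat kernel. The stated inclusions are \eqref{logs}, because for $h=O(\log t)$ the set $\Sp_t(h)$ is a ball of radius $c^*t-2h/c^*+o(1)$.
\end{proof}

\end{document}
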